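# A short proof of coherence for cartesian closed bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Saville proved that a free cartesian closed bicategory has at most one 2-cell between any two parallel 1-cells. We give a short proof based on free groupoid actions. It uses no normal forms, does not strictify exponentials, and involves no pasting diagrams. The only substantial result it quotes is the bicategorical Yoneda lemma. The proof allows generating 1-cells of arbitrary types, and it also applies directly to the Fiore–Saville type theory.

## 1. Introduction

Call a bicategory *locally thin* if any two parallel 2-cells in it are equal.

**Theorem A.** *The free cartesian closed bicategory on a set of base types and a set of generating 1-cells is locally thin.*

**Theorem B.** *In the type theory $\Lambda_{\mathrm{ps}}^{\times,\to}$, over any base types and term constants and with no constant rewrites, any two rewrites $\Gamma\vdash\tau,\sigma:t\Rightarrow t':A$ satisfy $\tau\equiv\sigma$.*

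### Previous work

Ouaknine [8] conjectured the coherence theorem. Without generating 1-cells or constants, Theorems A and B are the main results of Saville's thesis [10, §8.4]; see also Fiore and Saville [3]. The version for graphs is in [4], and the type theory comes from [2]. Two methods of proof are known.

*Normalisation by evaluation* [10, Chapters 3–8]. One proves that the syntactic model of the type theory is biequivalent to the free cartesian closed bicategory. One then constructs exponentials in bicategories of pseudofunctors and in glueing bicategories, and glues neutral and normal terms to their interpretations. Uemura [14] also uses normalisation to prove coherence for ∞-type theories.

*Strictification* [10, §§4.1, 5.1, 5.2, 8.5], [4]. This is the shortest previous proof I know. It has three stages:

1. Strictify composition and products by the Yoneda embedding, following Power [9].
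2. Strictify exponentials by a second, enriched Yoneda embedding.
3. Compare the weak and strict interpretations of the free cartesian closed bicategory by a pseudonatural equivalence. It is built by induction on types and 1-cells, with long composites for evaluation and currying, and its naturality must then be checked for all 2-cells.

### What is new

The contribution is the proof. We keep the Yoneda embedding of stage 1 and replace stages 2 and 3 by an argument about sets.

To each type we attach a family of sets on which 2-cells act. We require that the action is free, and that every free action maps into it. Such a family exists on every object, and the two properties together are inherited by products and exponentials. The 1-cells equipped with equivariant maps between these families form a cartesian closed bicategory. It is locally thin because the actions are free and nonempty. The free cartesian closed bicategory is a retract of it.

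Sections 3 and 4 contain the whole proof of Theorem A, and Section 5 proves Theorem B. From [2, 3, 4, 10] we use only definitions. The proof uses the axiom of choice, and it does not reprove the separate strictification theorem of [4].

The method draws on several earlier ideas. The simultaneous induction on two properties follows Tait [13]. The exponential of families is the usual one for Kripke logical relations [6], with sets in place of truth values. Obtaining a section from freeness is the standard glueing argument [5], which Fiore and Saville brought to bicategories; for related proofs of monoidal coherence see [1, 11]. Covering a weak model by a stricter one is also the strategy of Nguyen and Uemura [7] for dependent type theory.

## 2. Definitions and background

Juxtaposition denotes horizontal composition and whiskering, and $\bullet$ denotes vertical composition. The associator and unitors are $\mathsf a,\mathsf l,\mathsf r$.

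A *cloven equivalence* is a fully faithful functor $\Phi:\mathcal X\to\mathcal Y$ together with, for each object $y$, a chosen preimage $y^\flat$ and a chosen isomorphism $\varepsilon_y:\Phi(y^\flat)\to y$, called the counit. Each $\alpha:\Phi x\to y$ then has a unique *transpose* $\alpha^\dagger:x\to y^\flat$ with $\varepsilon_y\bullet\Phi\alpha^\dagger=\alpha$. The assignment $y\mapsto y^\flat$ extends uniquely to a functor for which $\varepsilon$ is natural. A left adjoint is fully faithful exactly when its unit is invertible, so this is the same as the notion used in [10]: an adjoint equivalence specified by universal arrows.

A *cartesian closed bicategory* is a bicategory $\mathcal B$ with the following data: objects $\prod_{i=1}^nA_i$ (for $n\ge0$) and $B^A$; projections $\pi_i$ and 1-cells $\mathrm{ev}:B^A\times A\to B$; and the structure of a cloven equivalence on each functor

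$$\mathcal B(X,\textstyle\prod_iA_i)\to\prod_i\mathcal B(X,A_i),\qquad u\mapsto(\pi_iu)_i,\tag{P}$$

$$\mathcal B(X,B^A)\to\mathcal B(X\times A,B),\qquad u\mapsto\mathrm{ev}\,(u\times A).\tag{E}$$

The chosen preimages are written $\langle f_1,\dots,f_n\rangle$ and $\lambda f$, and $u\times A=\langle u\pi_1,\mathrm{Id}\,\pi_2\rangle$. A *strict morphism* preserves the bicategory structure and all these data on the nose. (If unary products are taken to be trivial by convention, omit the case $n=1$ throughout.)

Fix a set of base types, and let the *types* be the formal expressions generated from them by products and exponentials. Fix also a set of generating 1-cells between types. The *free cartesian closed bicategory* $\mathcal F$ is defined as follows [10, §5.2].

- Its objects are the types.
- Its 1-cells are the formal expressions built from the generators, $\mathrm{Id}$, $\pi_i$ and $\mathrm{ev}$ by composition, tupling and $\lambda$.
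- Its 2-cells are generated, under the two compositions and transposition, by identities, by $\mathsf a,\mathsf l,\mathsf r$ and the counits, and by inverses for these and for the units $\mathrm{id}^\dagger$. They are taken modulo the axioms.

By structural recursion, an interpretation of the base types and generators in a cartesian closed bicategory extends uniquely to a strict morphism out of $\mathcal F$. Every 2-cell of $\mathcal F$ is invertible. This follows by induction: fully faithful functors reflect isomorphisms, so the transpose of an invertible 2-cell is invertible.

### The Yoneda embedding

Pseudofunctors $\mathcal F^{\mathrm{op}}\to\mathbf{Gpd}$, pseudonatural transformations and modifications form a 2-category. Its 2-cells are invertible, and it has strict finite products, computed pointwise. Let $\mathcal K$ be the small full sub-2-category generated under finite products by the representables $YA=\mathcal F(-,A)$. The Yoneda pseudofunctor $Y:\mathcal F\to\mathcal K$ has constraints

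$$\phi:Yg\,Yf\Rightarrow Y(gf),\qquad\psi:1\Rightarrow Y\mathrm{Id}.$$

We use two standard facts [12, 15].

- **(Y1)** $Y$ is an equivalence on each hom-category.
- **(Y2)** A pseudonatural transformation whose components are equivalences is an equivalence.

By (P) and (Y2), each comparison map

$$q=(Y\pi_1,\dots,Y\pi_n):Y(\textstyle\prod_iA_i)\to\prod_iYA_i$$

is an equivalence. In particular, every object of $\mathcal K$ is equivalent to a representable.

## 3. Families

In this section $\mathcal K$ may be any small 2-category with strict finite products and invertible 2-cells. We write $(x,y)$ for pairing and $\mathrm{pr}_i$ for projections. A 1-cell also stands for its identity 2-cell.

A *family* $R$ on an object $A$ assigns a set $R(x)$ to every 1-cell $x:U\to A$, for all $U$. We regard these sets as disjoint. For $r\in R(x)$ there are two operations,

$$\alpha\cdot r\in R(x')\quad(\alpha:x\Rightarrow x'),\qquad\qquad r|s\in R(xs)\quad(s:V\to U).$$

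Identities act trivially, and

$$\beta\cdot(\alpha\cdot r)=(\beta\bullet\alpha)\cdot r,\qquad(r|s)|t=r|(st),\qquad(\alpha\cdot r)|s=(\alpha s)\cdot(r|s).\tag{1}$$

Let $R$ and $S$ be families on $A$ and $B$. A *witness* $w:R\to S$ for a 1-cell $f:A\to B$ consists of functions $w:R(x)\to S(fx)$ such that

$$w(\alpha\cdot r)=(f\alpha)\cdot w(r),\qquad w(r|s)=w(r)|s.\tag{2}$$

Witnesses compose as functions. A 2-cell $\tau:f\Rightarrow g$ *carries* $w$ to the witness $\tau\cdot w$ for $g$ given by

$$(\tau\cdot w)(r)=(\tau x)\cdot w(r)\qquad(r\in R(x)).$$

This is an action of the groupoid $\mathcal K(A,B)$. In particular $w\mapsto\tau\cdot w$ is a bijection. By (2) and interchange, the action respects composition:

$$(\tau\cdot w)(\sigma\cdot v)=(\tau\sigma)\cdot(wv).\tag{3}$$

**Definition.** A family $R$ on $A$ is

- *rigid* if $\alpha\cdot r=r$ implies $\alpha=\mathrm{id}$, or equivalently if $\alpha\cdot r=\beta\cdot r$ implies $\alpha=\beta$;
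- *absorbing* if, for every rigid family $Q$ on any object $X$, every $f:X\to A$ has a witness $Q\to R$;
- *good* if it is rigid and absorbing.

**Lemma 1.** *Every object $A$ carries a good family. If $R$ is good, then every $R(x)$ is nonempty.*

*Proof.* For $x:U\to A$, let $N(x)$ be the set of functions $\nu$ that assign to each $s:V\to U$ a 2-cell $\nu_s$ with target $xs$ and arbitrary source. Put

$$(\alpha\cdot\nu)_s=(\alpha s)\bullet\nu_s,\qquad(\nu|s)_t=\nu_{st}.$$

These operations satisfy (1). The family $N$ is rigid, since $\alpha\bullet\nu_1=\nu_1$ forces $\alpha=\mathrm{id}$.

Let $Q$ be a rigid family on $X$, and let $f:X\to A$. Choose a representative of each orbit of the action of 2-cells on $Q$. For an element $d$ of $Q$, let $c(d)$ be the unique 2-cell that sends the representative of its orbit to $d$. Then $c(\alpha\cdot d)=\alpha\bullet c(d)$. Define $w(d)_s=f\,c(d|s)$. We have

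$$w(\alpha\cdot d)_s=(f\alpha s)\bullet w(d)_s,\qquad w(d|s)_t=w(d)_{st}.$$

So $w:Q\to N$ is a witness for $f$, and $N$ is good.

Finally, $N(x)$ contains the function $s\mapsto\mathrm{id}_{xs}$. If $R$ is good, there is a witness $N\to R$ for $1_A$, so $R(x)$ is nonempty. ∎

The *product* of families $R_i$ on $A_i$ is the family on $\prod_iA_i$ given by $(x_1,\dots,x_n)\mapsto\prod_iR_i(x_i)$. A witness into it is a tuple of witnesses, and 2-cells act on such tuples componentwise. Hence **finite products of rigid families are rigid, and finite products of good families are good.**

For $q:P\to A$ and a family $R$ on $A$, the *pullback* $q^*R$ is the family $z\mapsto R(qz)$ on $P$, with $\alpha$ acting as $q\alpha$. The identity functions form a witness $\tilde q:q^*R\to R$ for $q$.

**Lemma 2.** *Let $q:P\to A$ be an equivalence.*

*(a) The map $w\mapsto\tilde qw$ is a bijection from witnesses $Q\to q^*R$ for $u$ to witnesses $Q\to R$ for $qu$.*

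*(b) The map $v\mapsto v\tilde q$ is a bijection from witnesses $R\to S$ for $f$ to witnesses $q^*R\to S$ for $fq$.*

*(c) If $R$ is good, so is $q^*R$.*

*Proof.* Part (a) holds by definition. It shows that $q^*R$ is absorbing if $R$ is. Rigidity is inherited because $q\alpha=\mathrm{id}$ implies $\alpha=\mathrm{id}$. This proves (c).

For (b), the first equation of (2) says that, for each $U$, $v$ is a natural transformation between two functors $\mathcal K(U,A)\to\mathbf{Set}$. Restriction along the equivalence $\mathcal K(U,P)\to\mathcal K(U,A)$ is bijective on natural transformations. Given the first equation, (1) shows that the second holds at $r$ if and only if it holds at $\alpha\cdot r$. Every orbit meets some $R(qz)$, so the second equation holds for $v$ if and only if it holds for $v\tilde q$. ∎

Call a 1-cell $e:E\times A\to B$ *extensional* if, for every $U$, the functor $h\mapsto e(h\times1)$ from $\mathcal K(U,E)$ to $\mathcal K(U\times A,B)$ is faithful.

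**Lemma 3.** *Let $e:E\times A\to B$ be extensional, and let $R$ and $S$ be good families on $A$ and $B$. There are a good family $S^R$ on $E$ and a witness $\tilde e:S^R\times R\to S$ for $e$ with the following property. For every $u:X\to E$ and every family $Q$ on $X$, the map*

$$w\mapsto\tilde e(w\times1)$$

*is a bijection from witnesses $Q\to S^R$ for $u$ to witnesses $Q\times R\to S$ for $e(u\times1)$.*

*Proof. The family.* For $h:U\to E$, an element of $S^R(h)$ is a function $m$ that assigns an element $m(s,r)\in S(e(hs,x))$ to all $s:V\to U$, $x:V\to A$ and $r\in R(x)$, subject to

$$m(s,\alpha\cdot r)=e(hs,\alpha)\cdot m(s,r),\qquad m(s,r)|t=m(st,r|t).\tag{4}$$

Put

$$(\theta\cdot m)(s,r)=e(\theta s,x)\cdot m(s,r),\qquad(m|t)(s,r)=m(ts,r).$$

By interchange and the laws (1) for $S$, these functions again satisfy (4), and the operations satisfy (1). Define $\tilde e(m,r)=m(1,r)$. This is a witness, because (4) gives

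$$\tilde e(\theta\cdot m,\alpha\cdot r)=e(\theta,\alpha)\cdot m(1,r),\qquad\tilde e(m|t,r|t)=m(t,r|t)=m(1,r)|t.$$

*The bijection.* Let $v$ be a witness for $e(u\times1)$. Any witness $w$ with $\tilde e(w\times1)=v$ satisfies

$$w(d)(s,r)=(w(d)|s)(1,r)=w(d|s)(1,r)=v(d|s,r),$$

so there is at most one. Conversely, define $w(d)(s,r)=v(d|s,r)$. The equations (2) for $v$ give (4) for $w(d)$. They also give

$$w(\beta\cdot d)(s,r)=e(u\beta s,x)\cdot v(d|s,r)=\big((u\beta)\cdot w(d)\big)(s,r).$$

Moreover $w(d|t)(s,r)=v(d|ts,r)=(w(d)|t)(s,r)$. So $w$ is a witness for $u$, and $\tilde e(w\times1)=v$.

*$S^R$ is absorbing.* If $Q$ is rigid, so is $Q\times R$. Since $S$ is absorbing, $e(u\times1)$ has a witness $Q\times R\to S$. By the bijection, $u$ has a witness $Q\to S^R$.

*$S^R$ is rigid.* Suppose $\theta\cdot m=m$, where $m\in S^R(h)$ and $h:U\to E$. Take $V=U\times A$, and use Lemma 1 to pick $r\in R(\mathrm{pr}_2)$. Then $e(\theta\times1)$ fixes $m(\mathrm{pr}_1,r)$. Since $S$ is rigid, $e(\theta\times1)=\mathrm{id}$. Since $e$ is extensional, $\theta=\mathrm{id}$. ∎

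## 4. Proof of Theorem A

We construct a locally thin cartesian closed bicategory $\mathcal G$ and a strict morphism $p:\mathcal G\to\mathcal F$ that has a section.

### Step 1. Evaluation is extensional

Let $A$ and $B$ be types. Since $q:Y(B^A\times A)\to Y(B^A)\times YA$ is an equivalence, we can choose

$$e:Y(B^A)\times YA\to YB\qquad\text{and}\qquad\kappa:Y\mathrm{ev}\Rightarrow eq.$$

For $u:X\to B^A$, write $u'=u\times A$. There are isomorphisms, natural in $u$,

$$Y(\mathrm{ev}\,u')\;\cong\;Y\mathrm{ev}\;Yu'\;\cong\;e(Y\pi_1\,Yu',\;Y\pi_2\,Yu')\;\cong\;e(Yu\,Y\pi_1,\;Y\pi_2)\;=\;e(Yu\times1)\,q.\tag{5}$$

The first is $\phi^{-1}$, and the second is $\kappa\,Yu'$. The third consists of instances of $\phi^{\pm1}$ and the images under $Y$ of

$$\pi_1u'\Rightarrow u\pi_1,\qquad\pi_2u'\Rightarrow\mathrm{Id}\,\pi_2\Rightarrow\pi_2,$$

which are the product counits and $\mathsf l$. Write $\chi_u$ for the composite (5).

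The left side of (5) is a faithful functor of $u$, by (E) and (Y1). Hence so is $u\mapsto e(Yu\times1)$. By (Y1), the functor $h\mapsto e(h\times1)$ is faithful on $\mathcal K(YX,Y(B^A))$. Every object of $\mathcal K$ is equivalent to some $YX$, so $e$ is extensional.

### Step 2. A good family for each type

Define a good family $R_A$ on $YA$ by recursion on the type $A$. For a base type, take any good family (Lemma 1). Using Lemmas 2 and 3, put

$$R_{\prod_iA_i}=q^*\big(\textstyle\prod_iR_{A_i}\big),\qquad R_{B^A}=(R_B)^{R_A}.$$

Let $\tilde\pi_i$ be the $i$th component of $\tilde q$, which is a witness for $Y\pi_i$. Let $\widetilde{\mathrm{ev}}=\kappa^{-1}\cdot(\tilde e\tilde q)$, which is a witness for $Y\mathrm{ev}$.

### Step 3. The locally thin bicategory $\mathcal G$

The objects of $\mathcal G$ are those of $\mathcal F$. A 1-cell $A\to B$ is a pair $(f,w)$, where $f:A\to B$ is a 1-cell of $\mathcal F$ and $w:R_A\to R_B$ is a witness for $Yf$. A 2-cell $(f,w)\Rightarrow(f',w')$ is a 2-cell $\tau:f\Rightarrow f'$ of $\mathcal F$ such that $Y\tau$ carries $w$ to $w'$. The identity is $(\mathrm{Id},\psi\cdot1)$, and composition is

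$$(g,w)(f,v)=(gf,\;w*v),\qquad\text{where }w*v=\phi\cdot(wv).$$

The naturality of $\phi$ and the pseudofunctor axioms for $Y$ read

$$Y(\tau\sigma)=\phi\bullet(Y\tau\,Y\sigma)\bullet\phi^{-1},\qquad Y\mathsf a_{h,g,f}=\phi\bullet(Yh\,\phi)\bullet(\phi\,Yf)^{-1}\bullet\phi^{-1},$$

$$Y\mathsf l_f=(\psi\,Yf)^{-1}\bullet\phi^{-1},\qquad Y\mathsf r_f=(Yf\,\psi)^{-1}\bullet\phi^{-1}.$$

Together with (3), they show that horizontal composites of 2-cells of $\mathcal G$ are 2-cells of $\mathcal G$, as are $\mathsf a$, $\mathsf l$ and $\mathsf r$. For example, the four factors of $Y\mathsf a$ act by

$$(w_3*w_2)*w_1\mapsto(w_3*w_2)w_1\mapsto w_3w_2w_1\mapsto w_3(w_2*w_1)\mapsto w_3*(w_2*w_1).$$

The bicategory axioms are equations between 2-cells, so they are inherited from $\mathcal F$. Forgetting witnesses gives a strict morphism of bicategories $p:\mathcal G\to\mathcal F$.

Let $\tau,\sigma:(f,w)\Rightarrow(f',w'):A\to B$ be 2-cells of $\mathcal G$. By Lemma 1 there is some $r\in R_A(1_{YA})$. Then

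$$Y\tau\cdot w(r)=w'(r)=Y\sigma\cdot w(r).$$

Since $R_B$ is rigid, $Y\tau=Y\sigma$. By (Y1), $\tau=\sigma$. So **$\mathcal G$ is locally thin.**

### Step 4. $\mathcal G$ is cartesian closed

For a groupoid $\mathcal X$ and a functor $W:\mathcal X\to\mathbf{Set}$, the *action groupoid* has objects $(x,w)$ with $w\in W(x)$. Its arrows $(x,w)\to(x',w')$ are the $\tau:x\to x'$ with $\tau\cdot w=w'$. The hom-categories of $\mathcal G$, and their finite products, have this form.

**Lemma 4.** *Let $\Phi:\mathcal X\to\mathcal Y$ be a cloven equivalence of groupoids. Let $\tilde\Phi$ be a functor over $\Phi$ between the action groupoids of $W:\mathcal X\to\mathbf{Set}$ and $W':\mathcal Y\to\mathbf{Set}$. Suppose that each induced map $\tilde\Phi:W(x)\to W'(\Phi x)$ is bijective. Then $\tilde\Phi$ is a cloven equivalence, with preimages and counits lying over those of $\Phi$.*

*Proof.* Since $\tilde\Phi$ is a functor over $\Phi$, we have $\tilde\Phi(\tau\cdot w)=\Phi\tau\cdot\tilde\Phi w$. By injectivity, $\tau\cdot w=w'$ if and only if $\Phi\tau\cdot\tilde\Phi w=\tilde\Phi w'$. As $\Phi$ is fully faithful, so is $\tilde\Phi$. As the preimage of $(y,v)$ take $(y^\flat,\tilde\Phi^{-1}(\varepsilon_y^{-1}\cdot v))$, with counit $\varepsilon_y$. ∎

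*Products.* Take the $(\pi_i,\tilde\pi_i)$ as projections. The functor (P) for $\mathcal G$ lies over the functor (P) for $\mathcal F$. On witnesses it is $w\mapsto(\phi\cdot(\tilde\pi_iw))_i$. Since $(\tilde\pi_iw)_i=\tilde qw$, this is a bijection by Lemma 2(a). By Lemma 4, $\mathcal G$ has products, and $p$ preserves them strictly.

*Exponentials.* Take $(\mathrm{ev},\widetilde{\mathrm{ev}})$ as evaluation. Since $p$ preserves products strictly, the functor (E) for $\mathcal G$ lies over the functor (E) for $\mathcal F$. Write $(u,w)\times A=(u',w')$. We must show that $w\mapsto\widetilde{\mathrm{ev}}*w'$ is bijective, for each fixed $u$.

The isomorphisms in (5) carry each of the following witnesses to the next:

$$\widetilde{\mathrm{ev}}*w'\;\mapsto\;\widetilde{\mathrm{ev}}\,w'\;\mapsto\;\tilde e(\tilde\pi_1w',\tilde\pi_2w')\;\mapsto\;\tilde e(w\tilde\pi_1,\tilde\pi_2)\;=\;\tilde e(w\times1)\,\tilde q.$$

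The first two steps hold by the definitions of $*$ and $\widetilde{\mathrm{ev}}$. The third holds by the definition of $*$ and because the product counits and $\mathsf l$ are 2-cells of $\mathcal G$. Therefore

$$\widetilde{\mathrm{ev}}*w'=\chi_u^{-1}\cdot\big(\tilde e(w\times1)\,\tilde q\big).$$

The 2-cell $\chi_u$ does not depend on $w$. So the map in question is a composite of three bijections: that of Lemma 3, that of Lemma 2(b), and the action of $\chi_u^{-1}$. By Lemma 4, $\mathcal G$ is cartesian closed and $p$ is a strict morphism.

### Step 5. The section

Each generating 1-cell $c:A\to B$ has a witness $w_c:R_A\to R_B$ for $Yc$, because $R_A$ is rigid and $R_B$ is absorbing. By freeness there is a strict morphism $J:\mathcal F\to\mathcal G$ that fixes the base types and sends $c$ to $(c,w_c)$. The strict morphism $pJ$ fixes the base types and generators, so it is the identity.

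Let $\tau$ and $\sigma$ be parallel 2-cells of $\mathcal F$. Then $J\tau$ and $J\sigma$ are parallel in $\mathcal G$, hence equal. So $\tau=pJ\tau=pJ\sigma=\sigma$. This proves Theorem A. ∎

## 5. Proof of Theorem B

The type theory differs from $\mathcal F$ in having contexts with several variables. We recall its algebraic description.

A *biclone* has a category $\mathcal C(\Gamma;A)$ for each type $A$ and each list of types $\Gamma=(A_1,\dots,A_n)$. It has variables $x_i\in\mathcal C(\Gamma;A_i)$, substitution functors $(t,\vec u)\mapsto t[\vec u]$, and natural isomorphisms

$$t[\vec u][\vec v]\cong t[u_1[\vec v],\dots,u_n[\vec v]],\qquad x_i[\vec u]\cong u_i,\qquad t[\vec x]\cong t.$$

Its triangle and pentagon axioms say exactly that these data define a *bicategory of contexts*. The objects of this bicategory are the lists, and the hom-category from $\Delta$ to $\Gamma$ is $\prod_i\mathcal C(\Delta;A_i)$. The identity is $\vec x$, and composition and the constraints are given componentwise.

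A biclone is *cartesian closed* if it has types $\prod_iA_i$ and $B^A$, terms $\pi_i\in\mathcal C(\prod_jA_j;A_i)$ and $\mathrm{ev}\in\mathcal C(B^A,A;B)$, and cloven equivalences

$$\mathcal C(\Gamma;\textstyle\prod_iA_i)\to\prod_i\mathcal C(\Gamma;A_i),\qquad u\mapsto(\pi_i[u])_i,\tag{P$'$}$$

$$\mathcal C(\Gamma;B^A)\to\mathcal C(\Gamma,A;B),\qquad u\mapsto\mathrm{ev}\big[u[x_1,\dots,x_n],x_{n+1}\big],\tag{E$'$}$$

where $n$ is the length of $\Gamma$. The rules of $\Lambda_{\mathrm{ps}}^{\times,\to}$ [10, Appendix C] are exactly these operations and axioms. Its terms, with its rewrites modulo $\equiv$, therefore form the free cartesian closed biclone on the given constants.

Now let $\mathcal F$ be the bicategory of contexts of this free biclone. Its 2-cells are invertible by the same induction as before. Define $\mathcal K$ and $Y$ as in Section 2. Because the structure of $\mathcal F$ is componentwise,

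$$Y\Gamma=\textstyle\prod_iYA_i,\qquad Y(\vec u)=(Yu_i)_i,\qquad Y(\vec\tau)=(Y\tau_i)_i,\qquad\phi_{\vec t,\vec u}=(\phi_{t_j,\vec u})_j.$$

So every object of $\mathcal K$ is isomorphic to a representable. The map $q=(Y\pi_i)_i$ is an equivalence by (P′) and (Y2). We repeat the five steps.

1. Take $e=Y\mathrm{ev}$. In place of (5), use $\phi$ and the components $\psi_i:\mathrm{pr}_i\Rightarrow Yx_i$ of $\psi$ to obtain
$$Y\big(\mathrm{ev}[u[x_1,\dots,x_n],x_{n+1}]\big)\cong e\big(Yu\,(Yx_1,\dots,Yx_n),\,Yx_{n+1}\big)\cong e(Yu\times1).\tag{6}$$
This is natural in $u$, so $e$ is extensional by (E′) and (Y1).

2. Define $R_A$ and $\tilde\pi_i$ as before, and put $\widetilde{\mathrm{ev}}=\tilde e$. For a context $\Gamma$, put $R_\Gamma=\prod_iR_{A_i}$. All these families are good.

3. Step 3 applies word for word and gives $p:\mathcal G\to\mathcal F$ with $\mathcal G$ locally thin. A witness into a product is a tuple of witnesses. Hence $\mathcal G(\Delta,\Gamma)=\prod_i\mathcal G(\Delta,A_i)$, and composition and the constraints are componentwise. So $\mathcal G$ is the bicategory of contexts of a biclone, with variables $(x_i,\psi_i\cdot\mathrm{pr}_i)$, and $p$ preserves the biclone structure strictly.

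4. On witnesses, (P′) is a bijection by Lemma 2(a), as before. By the definitions of $*$ and of the variables, (6) carries the image of $w$ under (E′) to $\tilde e(w\times1)$. So (E′) is bijective on witnesses by Lemma 3. By Lemma 4, the new biclone is cartesian closed, and $p$ preserves this structure strictly.

5. Each constant has a witness, since $R_\Gamma$ is rigid and $R_B$ is absorbing. Freeness gives a strict section of $p$. Parallel rewrites have equal images under this section, so they are equal. ∎
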